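# Extreme flatness with respect to semi-Ruan modules: a complete description

Claude

*Autonomous unpublished manuscript*

Let $L$ be a separable infinite-dimensional Hilbert space and let $\mathcal B=\mathcal B(L)$. The main theorem of Helemskii [5] says that tensoring with the $\mathcal B$-module $L\otimes H$ preserves isometric morphisms of semi-Ruan modules; in his terminology, $L\otimes H$ is *ESR-flat*. Remark 4 of [5] reports that every semi-Ruan module is ESR-flat, and Wittstock [9] proved this over all properly infinite $C^*$-algebras. These results give sufficient conditions.

Here we find *all* ESR-flat modules, over *every* unital $C^*$-algebra (Theorem 1). Over $\mathcal B$ they are exactly the $L_1$-integrals of semi-Ruan modules. That is, a Banach module is ESR-flat if and only if its norm has the form $\|x\|=\int|x|\,d\mu$, for a decomposable $L_1$-valued module norm satisfying
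$$|u+v|^2\le |u|^2+|v|^2\quad\text{a.e.}$$
whenever $u$ and $v$ have orthogonal supports. In particular, for strictly convex Banach modules the converse of Wittstock's theorem holds. Over $\mathbb C$ the flat Banach modules are the $L_1$-spaces, by a theorem of Grothendieck [3], of which Theorem 1 is a module version. We also show that Wittstock's theorem holds precisely over the algebras without tracial states.

Most of the work lies in the necessity of the condition. We study the maximal "semi-Ruan pieces" of the dual unit ball, and prove that their central decompositions all come from one decomposition of the whole module.

## 0. Preliminaries

Throughout, $A$ is a unital $C^*$-algebra. Modules are unital, normed and contractive $A$-modules, and morphisms are linear module maps. The projective module tensor product is denoted by $Y\otimes_A X$. Its dual is isometrically the space of bounded morphisms $Y\to X^*$.

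For elements $y_1,\dots,y_n$ of a right module and $x_1,\dots,x_n$ of a left module $X$, put
$$\|(y_j)\|_r=\sup\Big\{\Big\|\sum_j y_ja_j\Big\|:\ \sum_j a_j^*a_j\le1\Big\},$$
$$\|(x_j)\|_c=\inf\Big\{\sum_k\|v_k\|:\ x_j=\sum_k a_{jk}v_k\ \text{for all } j,\quad \sum_j a_{jk}^*a_{jk}\le 1\ \text{for all }k\Big\}.$$
Here $v_k\in X$, and the sums are finite. The second formula defines a norm on $X^n$, lying between $\max\|x_j\|$ and $\sum\|x_j\|$. Directly from the definitions, its dual is the norm $\|\cdot\|_r$ on $(X^*)^n$.

An idempotent operator $E$ is an *$L$-projection* if $\|x\|=\|Ex\|+\|x-Ex\|$ for all $x$. It is an *$M$-projection* if $\|x\|=\max(\|Ex\|,\|x-Ex\|)$ for all $x$. We use three standard facts [4, Section I.1].

- Any two $M$-projections of a Banach space commute, and these projections form a Boolean algebra.
- The $L$-projections of a Banach space form a complete Boolean algebra, in which an increasing net converges strongly to its supremum.
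- The $M$-projections of $X^*$ are exactly the adjoints of the $L$-projections of the Banach space $X$.

A *module* $L$- or $M$-projection is one that is also a morphism.

A compact space $K$ is *Stonean* if the closures of its open sets are open. Equivalently, every bounded family of real functions in $C(K)$ has a supremum in that lattice. All our measure spaces are disjoint unions of finite measure spaces.

## 1. Semi-Ruan modules and $L_1$-structures

**Definition 1.** A right module is *semi-Ruan* if
$$\|(y_j)\|_r^2\le\sum_j\|y_j\|^2$$
for all finite families. Left semi-Ruan modules are defined symmetrically.

If $A$ is properly infinite, choose isometries $S_j\in A$ with orthogonal ranges. The identity
$$\sum y_ja_j=\Big(\sum y_jS_j^*\Big)\Big(\sum S_ja_j\Big)\tag{1}$$
shows that Definition 1 is equivalent to the original one: $\|u+v\|^2\le\|u\|^2+\|v\|^2$ for $u,v$ with orthogonal supports.

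A *Hilbert module* is a Hilbert space on which $A$ acts by a $*$-representation, or by a $*$-anti-representation in the right-hand case. Hilbert modules are semi-Ruan. We use the following theorem of Magajna [6] and Pop [7]:

*Every right semi-Ruan module is isometrically a submodule of an $\ell_\infty$-sum $\mathcal H=\bigoplus_{i\in I}H_i$ of cyclic Hilbert modules.*

For $z\in\mathcal H$ write $[z]=(\|z_i\|^2)_i\in\ell_\infty(I)$. Then
$$\|(z_j)\|_r^2=\Big\|\sum_j[z_j]\Big\|_\infty.\tag{2}$$
Only "$\ge$" needs an argument, and the argument is Smith's [8]. By density it suffices to consider vectors $\xi b_j$ in a single $H_i$. Put $b=\sum b_jb_j^*$ and $a_j=b_j^*(b+\varepsilon)^{-1/2}$. Then $\sum a_j^*a_j\le1$. As $\varepsilon\to0$, the vector $\sum\xi b_ja_j$ tends to $\xi b^{1/2}$, whose squared norm is $\sum\|\xi b_j\|^2$.

The next statement is a form of Pietsch's domination argument.

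**Proposition 1.** *Let $Y$ be a submodule of $\mathcal H$. Let $\Phi$ be a morphism from $Y$ to a Banach module such that $\sum\|\Phi y_j\|^2\le\|(y_j)\|_r^2$ for all finite families. Then there is a state $\sigma$ of $\ell_\infty(I)$ with $\|\Phi y\|^2\le\sigma[y]$ for all $y\in Y$. Moreover, $\Phi$ extends to a contractive morphism on $\mathcal H$.*

◁ Assume $\Phi\ne0$. By (2), the convex set $\{\sum[y_j]:\sum\|\Phi y_j\|^2=1\}$ misses the open convex set of real $f\in\ell_\infty(I)$ with $\sup f<1$. A separating functional, suitably normalized, is the required state.

The Hausdorff completion of $\mathcal H$ for the seminorm $(\sigma[z])^{1/2}$ is a Hilbert module. The morphism $\Phi$ acts contractively on the closure of the image of $Y$. Compose it with the orthogonal projection onto that closure, which is a morphism. ▷

**Proposition 2.** *Let $M\neq0$ be the range of a contractive idempotent morphism $E$ of $\mathcal H$. There are a Stonean space $K$ and a map $|\cdot|:M\to C(K)_+$ with the following properties.*

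(a) *For each $t\in K$, the map $m\mapsto|m|(t)$ is a Hilbertian seminorm, and $\|m\|=\max_K|m|$.*

(b) *If $\sum a_j^*a_j\le1$, then $|\sum m_ja_j|^2\le\sum|m_j|^2\le\|(m_j)\|_r^2$.*

(c) *Each clopen $e\subseteq K$ determines an idempotent morphism $m\mapsto em$ of $M$ with $|em|=1_e|m|$ and $|m-em|=(1-1_e)|m|$. This morphism is nonzero if $e\ne\emptyset$.*

◁ Consider the positive unital operators $\varphi$ on $\ell_\infty(I)$ such that $[Ez]\le\varphi[z]$ for all $z\in\mathcal H$. They exist, by (2) and Proposition 1 applied to each coordinate of $E$. They form a semigroup, since $E^2=E$. This semigroup is compact in the pointwise weak\* topology, and the maps $\psi\mapsto\psi\varphi$ are continuous. By the Ellis–Numakura lemma it contains an idempotent $\varphi$.

Let $R$ be the real part of the range of $\varphi$. Every bounded family in $R$ has a supremum in $R$, namely the image under $\varphi$ of its supremum in $\ell_\infty(I)$. By Kakutani's theorem, $R$ is unitally order isomorphic to the real space $C(K)$ with $K$ Stonean. Let $|m|$ be the square root, in $C(K)$, of $\varphi[m]$. Each functional $f\mapsto(\varphi f)(t)$ is a state, and $[m]\le\varphi[m]$ for $m\in M$. Together with (2), this gives (a) and (b).

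Let $f\in R$ correspond to $1_e$, and put $em=E(fm)$. Since $0\le f\le1$,
$$|em|^2\le\varphi(f^2[m])\le\|m\|^2\,1_e .$$
In the same way $|m-em|$ vanishes on $e$. The triangle inequality gives the two identities in (c), and these imply idempotency. To obtain the last assertion, remove from $K$ the interior of the common zero set of the functions $|m|$. ▷

**Remark 1.** Proposition 2 is a commutative relative of Youngson's theorem on completely contractive projections [10]. The use of idempotent positive maps is familiar from the theory of injective envelopes.

**Definition 2** (cf. [5]). A left module $X$ is *ESR-flat* if $Y\otimes_AX\to Z\otimes_AX$ is isometric whenever $Y$ is a submodule of a right semi-Ruan module $Z$. A right module $W$ is *ESR-injective* if, for the same $Y\subseteq Z$, every contractive morphism $Y\to W$ extends to a contractive morphism $Z\to W$.

By the Hahn–Banach theorem, $X$ is ESR-flat if and only if $X^*$ is ESR-injective. The proof in [5, Proposition 9] applies to any $A$. In particular, a module is ESR-flat if and only if its completion is, so it suffices to describe the Banach ones.

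**Definition 3.** An *$L_1$-structure* on a Banach left module $X$ consists of a measure space $(\Omega,\mu)$, a unital action of $L_\infty(\mu)$ on $X$ by morphisms, and a map $|\cdot|:X\to L_1(\mu)_+$ such that
$$\|x\|=\int|x|\,d\mu,\qquad |fx|=|f|\,|x|\quad(f\in L_\infty(\mu)).$$

Integration over measurable sets shows that $|\cdot|$ is subadditive and that $|ax|\le\|a\|\,|x|$.

**Example 1.** Every Banach module has the trivial $L_1$-structure, with $\Omega$ a point. An $\ell_1$-sum of modules and a Bochner space $L_1(\mu;X)$ have evident $L_1$-structures.

**Example 2.** Every Banach module has a *canonical* $L_1$-structure, by a construction going back to Cunningham [2]. The module $L$-projections form a complete Boolean algebra. On it, the functions $E\mapsto\|Ex\|$ form a separating family of completely additive measures. Hence it is the measure algebra of some $(\Omega,\mu)$. Let $|x|$ be the density of $E\mapsto\|Ex\|$. Simple functions act on $X$ with $\|fx\|=\int|f||x|\,d\mu$, and this action extends to $L_\infty(\mu)$ by continuity.

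The condition that will characterize flatness is
$$\|(x_1,\dots,x_n)\|_c\le\int\Big(\sum_j|x_j|^2\Big)^{1/2}d\mu\qquad(n\ge1,\ x_j\in X).\tag{F}$$

**Proposition 3.** *A Banach module with an $L_1$-structure satisfying* (F) *is ESR-flat.*

◁ Put $W=X^*$. For $w\in W$ and $x\in X$ there is a unique $g_{w,x}\in L_\infty(\mu)$, vanishing where $|x|=0$, such that
$$w(fx)=\int f\,g_{w,x}\,|x|\,d\mu\qquad(f\in L_\infty(\mu)).$$
It satisfies $|g_{w,x}|\le\|w\|$. Let $|w|=\sup_x|g_{w,x}|$, the supremum being taken in the lattice $L_\infty(\mu)$. For the adjoint action of a measurable set $S$ we have $\|1_Sw\|=\|1_S|w|\|_\infty$.

Suppose that $\|(w_j)\|_r\le1$. Applying (F) to the vectors $f_jx_j$ gives
$$\Big|\int\sum_j g_{w_j,x_j}f_j|x_j|\,d\mu\Big|\le\int\Big(\sum_j|f_j|^2|x_j|^2\Big)^{1/2}d\mu .$$
By the duality of $L_1(\mu;\ell_2^n)$ and $L_\infty(\mu;\ell_2^n)$, we get $\sum|g_{w_j,x_j}|^2\le1$. Taking suprema over the $x_j$ one at a time, and rescaling, we obtain
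$$\sum|w_j|^2\le\|(w_j)\|_r^2\tag{3}$$
for all finite families in $W$.

For a character $t$ of $L_\infty(\mu)$ put
$$q_t(w)=t(|w|)=\inf\{\|1_Sw\|:t(1_S)=1\}.$$
This is a seminorm, and the corresponding Hausdorff completion $W_t$ of $W$ is a Banach module. Let $Y\subseteq Z$ be semi-Ruan modules, and let $\Phi:Y\to W$ be a contractive morphism. Embed $Z$ in some $\mathcal H$. By (3) and Proposition 1, the induced morphism $Y\to W_t$ has a contractive extension $\Psi_t:Z\to W_t$.

Let $u=\sum y_j\otimes x_j\in Y\otimes X$ have norm less than $1$ in $Z\otimes_AX$. In the algebraic tensor product $Z\otimes X$ we can write
$$u=\sum_kz_k\otimes x_k'+\sum_l(z_l'a_l\otimes x_l''-z_l'\otimes a_lx_l''),\qquad\sum_k\|z_k\|\|x_k'\|<1.\tag{4}$$
Let $F$ be the finite-dimensional span of the $y_j,z_k,z_l',z_l'a_l$, and let $\varepsilon>0$. Approximating $\Psi_t$ on a basis of $F$, we find a linear map $R_t:F\to W$ with
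$$q_t(R_ty_j-\Phi y_j)<\varepsilon,\qquad q_t(R_tz_k)<\|z_k\|+\varepsilon,\qquad q_t\big(R_t(z_l'a_l)-(R_tz_l')a_l\big)<\varepsilon .$$
The same inequalities hold for the seminorm $\|1_{S_t}\,\cdot\,\|$, for some set $S_t$ with $t(1_{S_t})=1$.

By compactness of the character space, finitely many $S_t$ cover $\Omega$ up to a null set. Shrink them to a partition and put $R=\sum1_{S_t}R_t$. Then $R$ satisfies the three inequalities for the norm of $W$. Apply the functional $z\otimes x\mapsto(Rz)(x)$ to (4), and let $\varepsilon\to0$. This gives $|\sum(\Phi y_j)(x_j)|\le1$. Since $\Phi$ was arbitrary, $u$ has norm at most $1$ in $Y\otimes_AX$. ▷

## 2. Maximal discs in an ESR-injective dual module

In this section and the next, $X\ne0$ is an ESR-flat Banach module, $W=X^*$, and $B$ is the closed unit ball of $W$. The unadorned norm of an element of $W$ always means its norm in $W$.

**Definition 4.** A nonempty set $C\subseteq W$ is *$A$-convex* if $\sum\lambda_jw_ja_j\in C$ whenever $w_j\in C$, $\lambda_j\in\mathbb C$, $\sum|\lambda_j|^2\le1$ and $\sum a_j^*a_j\le1$. A *disc* is an $A$-convex subset of $B$.

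An $A$-convex set is convex and balanced. Sums, scalar multiples, intersections and images under morphisms of $A$-convex sets are $A$-convex. So is the set $\langle w\rangle=\{wa:\|a\|\le1\}$.

By Zorn's lemma, every disc lies in a maximal disc. If $P$ is maximal, then
$$P+\langle v\rangle\subseteq B\quad\Longrightarrow\quad v=0.\tag{5}$$
Indeed, in this case $P+\langle v\rangle=P$, and $P$ is bounded.

Let $M_P$ be the linear span of a maximal disc $P$, normed by the gauge of $P$. It is a semi-Ruan module, and by maximality its closed unit ball is $P$. Embed $M_P$ in some $\mathcal H$. Since $W$ is ESR-injective, the inclusion $M_P\to W$ extends to a contractive morphism $\mathcal H\to W$. The image of the unit ball of $\mathcal H$ is a disc containing $P$, so it equals $P$. Thus $M_P$ is the range of a contractive idempotent morphism of $\mathcal H$.

Proposition 2 therefore provides a Stonean space $K_P$ and a modulus $|\cdot|_P$ on $M_P$. We drop the subscript when the disc is clear. For a bounded set $C\subseteq M_P$, put $|C|=\sup_{m\in C}|m|$ in the lattice $C(K_P)$. By the parallelogram law, $m\pm m'\in P$ implies $|m|^2+|m'|^2\le1$. Hence, for nonempty balanced sets,
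$$C+D\subseteq P\quad\Longrightarrow\quad|C|^2+|D|^2\le1.\tag{6}$$

**Proposition 4.** *Let $C$ and $D$ be discs.*

(i) *If $C+D\subseteq\lambda B$ with $1\le\lambda\le2$, then some disc contains $\lambda^{-1/2}C$, $\lambda^{-1/2}D$ and $\lambda^{-1}(C+D)$.*

(ii) *If $C+tD\subseteq B$ with $0<t<1$, then some disc contains $C+tD$ and $\sqrt t\,D$.*

◁ If $\Sigma\subseteq\mathbb R_+^2$ is convex and contains $0$, then the union of the sets $\alpha C+\beta D$, over $\alpha,\beta\ge0$ with $(\alpha^2,\beta^2)\in\Sigma$, is $A$-convex. This is immediate from Definition 4.

(i) Write $\lambda=1+\varepsilon$, and use the constraints
$$\alpha^2+\varepsilon\beta^2\le\lambda^{-1},\qquad\varepsilon\alpha^2+\beta^2\le\lambda^{-1}.$$
The union contains the three required sets. If, say, $\beta\le\alpha$, then $\alpha C+\beta D\subseteq(\alpha-\beta)C+\beta(C+D)$. The elements of this set have norm at most
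$$\alpha+\varepsilon\beta\le\sqrt\lambda\,(\alpha^2+\varepsilon\beta^2)^{1/2}\le1 .$$

(ii) Put $\delta=t^{-1}-1$. Take the union of the sets $\alpha C+\beta tD$ with $\alpha\le1$ and $\beta^2\le1+\delta(1-\alpha^2)$. It contains the two required sets. The constraints imply $\beta\le1+\delta(1-\alpha)=\alpha+(1-\alpha)/t$. Therefore
$$\alpha C+\beta tD\subseteq\alpha(C+tD)+(1-\alpha)D\subseteq B.\quad ▷$$

**Proposition 5.** *Let $P$ be a maximal disc and $p$ a module $M$-projection of $M_P$. If $pP\subseteq tB$ for some $0<t<1$, then $p=0$.*

◁ Apply Proposition 4(ii) to $C=(1-p)P$ and $D=t^{-1}pP$. It gives a disc containing $P$ and $t^{-1/2}pP$. By maximality $t^{-1/2}pP\subseteq P$, and hence $t^{-1/2}pP\subseteq pP$. Since $pP$ is bounded, it is zero. ▷

For a disc $V$ put
$$V^\perp=\{v\in W:\ V+\langle v\rangle\subseteq B\}.$$

**Proposition 6.** *Let $V$ be a disc, $v\in B$ and $0<\varepsilon\le1/64$. If $V+\langle v\rangle\subseteq(1+\varepsilon)B$, then $\operatorname{dist}(v,V^\perp)\le40\,\varepsilon^{1/3}$.*

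◁ Put $\lambda=1+\varepsilon$ and $\kappa=\varepsilon^{1/3}$. By Proposition 4(i), there is a maximal disc $P$ containing $\lambda^{-1/2}V$ and $\lambda^{-1}(V+\langle v\rangle)$. Let $e\subseteq K_P$ be the closure of $\{|v|>\kappa\}$, and put $v'=(1-4\kappa)ev$. Then $|v-v'|\le8\kappa$, so $\|v-v'\|\le8\kappa$.

Let $u\in V$ and $\|a\|\le1$. On $e$, the parallelogram law gives $|u|\le(\lambda^2-\kappa^2)^{1/2}\le\lambda-\kappa^2/4$. So on $e$ we have
$$|u+v'a|\le4\kappa|u|+(1-4\kappa)|u+va|\le\lambda-\kappa^3=1 .$$
Off $e$ we have $|u+v'a|=|u|\le\sqrt\lambda$. It follows that $v'\in B$ and $V+\langle v'\rangle\subseteq(1+\varepsilon/2)B$.

Repeat the construction with $v'$ and $\varepsilon/2$, and so on. The resulting sequence converges in norm to an element of $V^\perp$. Its distance from $v$ is at most $8\kappa/(1-2^{-1/3})\le40\kappa$. ▷

From now on $c=1-10^{-12}$.

**Definition 5.** Discs $V_1,V_2$ form a *complete pair* if $V_1+V_2\subseteq B$ and $V_1^\perp\cap V_2^\perp=\{0\}$. A maximal disc is *adapted* to this pair if it contains $c(V_1+V_2)$.

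**Proposition 7.** *Let $P$ be adapted to a complete pair $(V_1,V_2)$. Then the sets*
$$e_i=\{t\in K_P:\ |cV_i|^2(t)\ge15/16\},\qquad i=1,2,$$
*form a clopen partition of $K_P$, and $|cV_i|\le1/4$ off $e_i$.*

◁ The sets are closed. By (6) they are disjoint, and the last assertion follows once we know that they cover $K_P$.

Suppose they do not. Then $f=\max(|cV_1|,|cV_2|)$ is at most $31/32$ on some nonempty clopen set $e$. Let $V$ be the smallest $A$-convex set containing $V_1\cup V_2$. It lies in $V_1+V_2$, so it is a disc, and $V^\perp=\{0\}$. By Proposition 2(b), $|cV|\le f$.

By Proposition 5 there is $m\in eP$ with $\|m\|\ge1/2$. For $v=m/32$ we have $cV+\langle v\rangle\subseteq P$, and hence $V+\langle v\rangle\subseteq(2-c)B$. Proposition 6 now gives $1/64\le\|v\|\le40\cdot10^{-4}$, which is false. ▷

## 3. From maximal discs to $M$-projections

Fix a complete pair $(V_1,V_2)$. For an adapted disc $P$, let $\theta_1^P,\theta_2^P$ be the complementary projections of $M_P$ given by $e_1,e_2$. The central point of the proof is that they do not depend on $P$.

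**Proposition 8.** *If $P$ and $Q$ are adapted and $w\in M_P\cap M_Q$, then $\theta_1^Pw=\theta_1^Qw$.*

◁ We may assume $w\in P\cap Q$. Fix $x\in X$. For a disc $D\supseteq c(V_1+V_2)$ put
$$S(D)=\{v\in D:\ \tfrac12v+cV_2\subseteq D\}.$$
This set contains $0$ and increases with $D$. For $0\le s\le1$, the disc $D_s=(1-s)P+sQ$ contains both $w$ and $c(V_1+V_2)$. Define
$$h(s)=\sup\{\operatorname{Re}v(x):\ v\in S(R),\ R\supseteq D_s\text{ a maximal disc}\}.$$
The function $h$ is bounded. It is concave, because
$$(1-\tau)S(R)+\tau S(R')\subseteq S\big((1-\tau)R+\tau R'\big)\qquad(0\le\tau\le1).$$

*Continuity at the endpoints.* Let $s_n\to0$, let $R_n\supseteq D_{s_n}$ be maximal discs, and let $v_n\in S(R_n)$. Fix a free ultrafilter on $\mathbb N$. The weak\* limits along it of all sequences $r_n\in R_n$ form a disc. This disc contains $P$, since $R_n\supseteq(1-s_n)P$, so it equals $P$. Thus $\lim v_n\in S(P)$.

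Hence $h$ is upper semicontinuous at $0$, and by concavity it is continuous there. The same argument applies at $1$.

*A gain at midpoints.* Let $R\supseteq D_s$ be maximal and let $v\in S(R)$. Proposition 7 and the parallelogram law give $|v|_R\le1/2$ on $e_2$. On $e_1$ we have $|\frac12v+cu|_R\le3/4$ for all $u\in V_2$. Since $|w|_R\le1$, for every unimodular scalar $\zeta$ we get
$$v+\tfrac\zeta2\theta_2^Rw\in R,\qquad \tfrac12\big(v+\tfrac\zeta2\theta_1^Rw\big)+cV_2\subseteq R.\tag{7}$$
Take also a maximal $R'\supseteq D_{s'}$ and $v'\in S(R')$. Put
$$\Delta=\theta_1^Rw-\theta_1^{R'}w=\theta_2^{R'}w-\theta_2^Rw .$$
The vector $v''=\frac12(v+v')+\frac\zeta4\Delta$ can be written in two ways:
$$v''=\tfrac12\big(v-\tfrac\zeta2\theta_2^Rw\big)+\tfrac12\big(v'+\tfrac\zeta2\theta_2^{R'}w\big)=\tfrac12\big(v+\tfrac\zeta2\theta_1^Rw\big)+\tfrac12\big(v'-\tfrac\zeta2\theta_1^{R'}w\big).$$
By (7), the first expression shows that $v''\in\frac12(R+R')$. The second shows that $\frac12v''+cV_2\subseteq\frac12(R+R')$. So $v''\in S(\frac12(R+R'))$, and a suitable choice of $\zeta$ gives
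$$\tfrac14|\Delta(x)|\le h\Big(\frac{s+s'}2\Big)-\tfrac12\operatorname{Re}(v+v')(x).\tag{8}$$

*Summation.* For $k=0,\dots,n$ choose a maximal $R_k\supseteq D_{k/n}$ and $v_k\in S(R_k)$ with $\operatorname{Re}v_k(x)\ge h(k/n)-n^{-2}$. Necessarily $R_0=P$ and $R_n=Q$. By concavity, the numbers $d_j=h(\frac j{2n})-h(\frac{j-1}{2n})$ are nonincreasing in $j$. Summing (8) over consecutive pairs, we get
$$\tfrac14\big|(\theta_1^Pw-\theta_1^Qw)(x)\big|\le\frac1n+\frac12\sum_{k=1}^n(d_{2k-1}-d_{2k})\le\frac1n+\frac{d_1-d_{2n}}2 .$$
The right side tends to $0$, by continuity at the endpoints. Since $x$ was arbitrary, the assertion follows. ▷

Any finite set $w_1,\dots,w_n\in W$ lies in $M_P$ for some adapted $P$, because $c(V_1+V_2)+\delta\sum\langle w_j\rangle$ is a disc for small $\delta>0$. So the maps $\theta_i^P$ combine into complementary idempotent morphisms $\theta_1,\theta_2$ of $W$. We call them *the projections of the pair*. Every adapted disc *splits*, in the sense that $P=\theta_1P+\theta_2P$.

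**Proposition 9.** *The projections of a complete pair are $M$-projections of $W$.*

◁ Fix $b$ with $c<b<1$. We first prove the following claim.

*If $P\supseteq b(V_1+V_2)$ is a maximal disc, then $P_1=\theta_1P$ and $P_2=\theta_2P$ form a complete pair with the same projections.*

Let $v\in P_1^\perp$, and let $t>0$ be small. The set
$$P_1+(1-t)P_2+t\langle v\rangle\subseteq(1-t)P+t(P_1+\langle v\rangle)$$
is a disc containing $(1-t)P$. So it lies in an adapted disc. Applying $\theta_1$, we see that $U=P_1+t\langle\theta_1v\rangle$ is a disc. Moreover $U+P_2\subseteq\lambda B$, where $\lambda=1+t\|\theta_1v\|$. We take $t$ so small that $\lambda\le b/c$.

By Proposition 4(i), some maximal disc contains $\lambda^{-1/2}U$, $\lambda^{-1/2}P_2$ and $\lambda^{-1}P$. This disc is adapted, so it splits. Hence $U+P_2\subseteq\sqrt\lambda\,B$. Repeating this step, we obtain
$$P+t\langle\theta_1v\rangle=U+P_2\subseteq B.$$
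By (5), $\theta_1v=0$. In the same way $\theta_2$ vanishes on $P_2^\perp$. So the pair $(P_1,P_2)$ is complete.

Given $w\in W$, take a maximal disc $R\supseteq(c/b)P+\delta\langle w\rangle$ with $\delta>0$ small. It is adapted to both pairs. Let $e_1,e_2$ be the partition of $K_R$ for the old pair. Since $|P_i|_R$ vanishes off $e_i$, the partition for the new pair is the same. So the projections of the two pairs agree on $w$, and the claim is proved.

Now let $D$ be any disc. Choose maximal discs
$$P^0\supseteq V_1+V_2,\qquad P^{k+1}\supseteq bP^k+(1-b)D .$$
By the claim and induction, every $P^k$ splits with respect to $\theta_1,\theta_2$. Also $P^k\supseteq(1-b^k)D$. Therefore
$$\theta_1D+\theta_2D\subseteq B\quad\text{for every disc }D.\tag{9}$$
In particular, $\theta_1$ and $\theta_2$ are contractive.

Finally, let $w_i\in B\cap\theta_iW$ for $i=1,2$. Let $\lambda\in[1,2]$ be least such that $\langle w_1\rangle+\langle w_2\rangle\subseteq\lambda B$. By Proposition 4(i), one disc contains both sets $\lambda^{-1/2}\langle w_i\rangle$. Then (9) gives $\lambda\le\sqrt\lambda$, so $\lambda=1$. ▷

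Complete pairs can be obtained from functionals that attain their norm.

**Proposition 10.** *Let $w\in W$ and $z\in X$ satisfy $\|w\|=\|z\|=w(z)=1$. Then some nonzero module $M$-projection of $W$ vanishes on $\langle w\rangle^\perp$.*

◁ The set $G=\{g\in B:g(z)=1\}$ is nonempty, convex and weak\* compact. Call a disc $D$ *free* if $\langle g\rangle+D\subseteq B$ for some $g\in G$. For a given $D$, the set of such $g$ is weak\* compact. Hence the union of a chain of free discs is free. If $D$ and $D'$ are free, so is $\frac12(D+D')$.

We claim that *if $D$ is a disc and $tD$ is free for some $0<t<1$, then $D$ is free*. By iteration and compactness, it suffices to show that $\sqrt t\,D$ is free.

Let $\langle g\rangle+tD\subseteq B$ with $g\in G$. By Proposition 4(ii), some maximal disc $P$ contains $\langle g\rangle+tD$ and $\sqrt t\,D$. For $0<\kappa<1$, let $e\subseteq K_P$ be the closure of $\{|tD|>\kappa\}$. By (6), $|g|^2\le1-\kappa^2$ on $e$. Thus $g+\zeta\,eg\in P$ for all small complex $\zeta$, which forces $(eg)(z)=0$. So $g_\kappa=g-eg$ belongs to $G$. Estimating the modulus separately on $e$ and off $e$, we find
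$$\langle g_\kappa\rangle+\sqrt t\,D\subseteq(1+\kappa/\sqrt t)B .$$
A weak\* cluster point of $g_\kappa$ as $\kappa\to0$ proves the claim.

Choose a maximal free disc $V_2$, and choose $g\in G$ such that $V_1=\langle g\rangle$ satisfies $V_1+V_2\subseteq B$. Then
$$\langle v\rangle\text{ free and }v\in V_2^\perp\quad\Longrightarrow\quad v=0.\tag{10}$$
Indeed, $V_2+\langle v\rangle$ is then a disc whose half is free. By the claim it is free, so it equals $V_2$, and $v=0$.

By (10), the pair $(V_1,V_2)$ is complete. Let $\theta_1,\theta_2$ be its projections, which are $M$-projections by Proposition 9. Proposition 7 gives
$$\|\theta_2g\|\le\tfrac12,\qquad\theta_1V_2\subseteq\tfrac12B .$$
The first inequality shows that $\theta_1\ne0$.

Let $v\in\langle w\rangle^\perp$, and put $v'=\frac12\theta_1v$. Checking the two components separately, we see that $\langle w\rangle+\langle v'\rangle\subseteq B$ and $V_2+\langle v'\rangle\subseteq B$. By (10), $v'=0$. ▷

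**Proposition 11.** *Let $P$ be any maximal disc and let $e\subseteq K_P$ be clopen. Then the projection $m\mapsto em$ of $M_P$ extends to a module $M$-projection of $W$.*

◁ For any module $M$-projection $\theta$ of $W$, the set $\theta P+(1-\theta)P$ is a disc containing $P$, so it equals $P$. Thus $\theta$ restricts to an $M$-projection of $M_P$, and this restriction commutes with $e$.

Put $P_1=eP$ and $P_2=(1-e)P$. The module $M$-projections vanishing on $P_2$ form an upward directed family. By the facts in Section 0, this family converges pointwise weak\* to its supremum $\theta$. So $\theta$ is its largest member. It suffices to prove that $(1-\theta)P_1=0$.

Suppose otherwise. The module $W'=(1-\theta)W$ is ESR-injective, and it is the dual of an $L$-summand of $X$. So the preceding propositions apply to $W'$. Fix $\varepsilon>0$ with $40(2\varepsilon)^{1/3}\le1/2$.

By Proposition 5, applied to $(1-\theta)e$, there is $m\in P_1\cap W'$ with $\|m\|>1-\varepsilon$. By the Bishop–Phelps theorem there is a norm-attaining $w\in W'$ with $\|w\|=1$ and $\|w-m\|<2\varepsilon$. Every $v\in P_2$ lies in $W'$ and satisfies
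$$\langle w\rangle+\langle v\rangle\subseteq(1+2\varepsilon)B .$$
Propositions 10 and 6, applied in $W'$, give a nonzero module $M$-projection $\theta'$ of $W'$ with $\theta'P_2\subseteq\frac12B$.

Extend $\theta'$ by zero on $\theta W$. It is then a module $M$-projection of $W$. Proposition 5, applied to $\theta'(1-e)$, shows that $\theta'P_2=0$. Hence $\theta'\le\theta$, which is impossible because $0\ne\theta'\le1-\theta$. ▷

## 4. The description of ESR-flat modules

We can now prove the main result.

**Theorem 1.** *Let $A$ be a unital $C^*$-algebra and $X$ a Banach left $A$-module. The following are equivalent.*

(i) *$X$ is ESR-flat; equivalently, $X^*$ is ESR-injective.*

(ii) *$X$ has an $L_1$-structure such that, for all finite families,*
$$\|(x_1,\dots,x_n)\|_c\le\int\Big(\sum_j|x_j|^2\Big)^{1/2}d\mu .$$

(iii) *The canonical $L_1$-structure of $X$ satisfies this inequality.*

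◁ The implication (iii)⇒(ii) is trivial, and (ii)⇒(i) is Proposition 3.

Assume (i), with $X\neq0$, and take $x_1,\dots,x_n\in X$. Choose $w_j\in X^*$ with $\|(w_j)\|_r\le1$ and $\sum w_j(x_j)=\|(x_j)\|_c$. The set
$$\Big\{\sum w_ja_j:\ \sum a_j^*a_j\le1\Big\}$$
is a disc, since it is the image under a contractive morphism of the unit ball of the semi-Ruan module of columns over $A$. Let $P$ be a maximal disc containing it. Then $(w_j)$ has row norm at most $1$ in $M_P$ as well. By Proposition 2(b), $\sum|w_j|_P^2\le1$.

Given $\varepsilon>0$, partition $K_P$ into finitely many clopen sets $e_i$ on which all the functions $|w_j|_P$ have small oscillation, so that
$$\sum_j\|e_iw_j\|^2\le\sum_j\max_{e_i}|w_j|_P^2\le(1+\varepsilon)^2 .$$
By Proposition 11, each $e_i$ is the restriction of $E_i^*$ for a module $L$-projection $E_i$ of $X$. Using the Boolean operations, we may take the $E_i$ pairwise disjoint with sum $1$. The Cauchy–Schwarz and Minkowski inequalities then give
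$$\|(x_j)\|_c=\sum_{i,j}(e_iw_j)(E_ix_j)\le(1+\varepsilon)\sum_i\Big(\sum_j\|E_ix_j\|^2\Big)^{1/2}\le(1+\varepsilon)\int\Big(\sum_j|x_j|^2\Big)^{1/2}d\mu .$$
Letting $\varepsilon\to0$ proves (iii). ▷

Call an $L_1$-structure *pointwise semi-Ruan* if
$$\Big|\sum b_jx_j\Big|^2\le\sum|x_j|^2\quad\text{a.e., whenever }\sum b_jb_j^*\le1 .$$
For properly infinite $A$, the left-hand version of (1) reduces this to the inequality $|u+v|^2\le|u|^2+|v|^2$ for elements with orthogonal left supports. The next theorem applies in particular to $\mathcal B$, and to every properly infinite algebra.

**Theorem 2.** *Suppose that $A$ has no tracial state, and let $X$ be a Banach left module.*

(i) *$X$ is ESR-flat if and only if it has a pointwise semi-Ruan $L_1$-structure.*

(ii) *Suppose that $X$ is not the $\ell_1$-sum of two nonzero submodules, for example that $X$ is strictly convex. Then $X$ is ESR-flat if and only if it is semi-Ruan.*

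(iii) *Suppose that $X$ contains no isometric copy of $L_1[0,1]$, for example that $X$ is reflexive. Then $X$ is ESR-flat if and only if it is an $\ell_1$-sum of semi-Ruan modules.*

◁ We first show that
$$\|(x_j)\|_c=\sup\Big\{\Big\|\sum b_jx_j\Big\|:\ \sum b_jb_j^*\le1\Big\}.\tag{11}$$
The inequality "$\ge$" follows from the definition, over any algebra.

Since $A$ has no tracial state, $A^{**}$ has no nonzero finite central summand. So it contains isometries $s_1,\dots,s_n$ with orthogonal ranges. The column $s=(s_j^*)_j$ is a contraction with $ss^*=1_n$. By Kaplansky's density theorem, $s$ is a strong\* limit of contractive columns $a$ over $A$. Then $aa^*\to1_n$ weakly in $M_n(A)$. By Mazur's theorem, $1_n$ is a norm limit of convex combinations of such matrices $aa^*$. For the column $x=(x_j)$ we have $\|aa^*x\|_c\le\|a^*x\|$, and (11) follows.

(i) By (11), a pointwise semi-Ruan structure satisfies (F). Conversely, (F) and (11), applied to the vectors $1_Sx_j$ for all measurable $S$, give the pointwise inequality. Now use Theorem 1.

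In (ii) and (iii), sufficiency follows from (i). For necessity, take a pointwise semi-Ruan $L_1$-structure on $X\ne0$.

(ii) Every $1_S$ acts as $0$ or $1$. Hence $|x|=\|x\|\,|x_0|$ for a fixed unit vector $x_0$ and all $x$. The pointwise inequality then says that $X$ is semi-Ruan.

(iii) The map $f\mapsto fx$ extends to an isometric embedding of $L_1(|x|\mu)$ in $X$. So every measure $|x|\mu$ is purely atomic. Therefore $X$ is the $\ell_1$-sum of the modules $1_SX$, where $S$ runs over the atoms of $\mu$. Each of these modules is semi-Ruan. ▷

**Example 3.** Let $A=\mathcal B$ and $1\le p<\infty$. The left modules $\ell_p(L)$ and $L_p([0,1];L)$ are ESR-flat exactly when $p=1$ or $p\ge2$. The Schatten class $\mathcal S_p(L)$ is ESR-flat exactly when $p\ge2$.

Indeed, for $p\ge2$ these modules are semi-Ruan, by the triangle inequality for the exponent $p/2$. For $p<2$ each contains orthogonally supported unit vectors whose sum has norm $2^{1/p}$, so none is semi-Ruan. For $1<p<2$ they are strictly convex, and Theorem 2(ii) applies. It also applies to $\mathcal S_1(L)$, because the $M$-projections of its dual $\mathcal B$ are given by central projections. Finally, $\ell_1(L)$ and $L_1([0,1];L)$ are covered by Theorem 2(i).

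The hypothesis on $A$ in Theorem 2 cannot be weakened.

**Theorem 3.** *All left semi-Ruan $A$-modules are ESR-flat if and only if $A$ has no tracial state.*

◁ If there is no tracial state, apply Theorem 2(i) to the completion of the module, with the trivial $L_1$-structure.

Let $\tau$ be a tracial state, with GNS module $H_\tau$ and cyclic unit vector $\xi$. In the Hilbert module $X=H_\tau\oplus H_\tau$ put $x_1=(\xi,0)$ and $x_2=(0,\xi)$. Let $w_j$ be the functional given by the inner product with $x_j$. Then
$$\|w_1a_1+w_2a_2\|^2=\tau(a_1a_1^*+a_2a_2^*)=\tau(a_1^*a_1+a_2^*a_2).$$
So $\|(w_1,w_2)\|_r\le1$, and hence $\|(x_1,x_2)\|_c\ge2$.

Since $X$ is strictly convex, any $L_1$-structure on it has $|x|=\|x\|\,|x_1|$. The right side of (F) for $(x_1,x_2)$ is therefore $\sqrt2$. By Theorem 1, $X$ is not ESR-flat. ▷

**Remark 2.** The closest predecessors of the positive half of Theorem 3 are Wittstock's theorem [9] and the earlier work of Anantharaman-Delaroche and Pop [1]. The latter characterizes the uniqueness of the relative tensor norm on representable bimodules by an infiniteness condition on the algebra. That condition follows from proper infiniteness and implies the absence of tracial states. Pop [7] proved an extension theorem for locally cyclic Hilbert modules over arbitrary $C^*$-algebras. The principal new point here is the implication (i)⇒(iii) of Theorem 1, which recovers the structure of an arbitrary module from its flatness alone. The corresponding description of ER-flat bimodules is not treated.
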